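\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Harvey--Moore formulas and BCOV forms from Tyurin degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Calabi--Yau threefolds which split into two components with $b_3=0$ along a lattice polarized K3 surface with $r\geq3$ moduli. Under a mild condition on the lattice, we prove that the one-loop prepotentials allowed by Hodge theory on the K3 moduli space are in bijection with weakly holomorphic modular forms of weight $-1-\frac r2$. Hence, whenever the degenerate threefold is determined by the K3 periods, the instanton numbers are Fourier coefficients of a modular form, as the work of Harvey and Moore predicts. We do not assume that a mirror manifold exists. We also show that the analytic BCOV torsion tends to the norm of an automorphic form of weight $4+\frac{\chi}{12}$, which is a Borcherds product when the K3 period map misses only Heegner divisors.
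\end{abstract}
\maketitle

\section{\textbf{Introduction}}

In 1995, Harvey and Moore \cite{HM} computed the one-loop prepotentials of certain heterotic strings. Up to a polynomial, their answer has the form
\begin{equation}\label{eq:HM}
F_f(t)=\frac{c(0,0)\,\zeta(3)}{2(2\pi i)^3}+\frac1{(2\pi i)^3}\sum_{\substack{\beta\in M^\vee\\(\beta,\im t)>0}}c(\tfrac12\beta^2,\beta)\,\Li_3\big(e^{2\pi i(\beta,t)}\big).
\end{equation}
Here $M$ is an even lattice of signature $(1,r-1)$, and $c(m,\gamma)$ are the Fourier coefficients of a weakly holomorphic modular form $f$ of weight $-1-\frac r2$. By heterotic--type II duality \cite{KV}, the same function should arise from the period integrals of a family of Calabi--Yau threefolds, at a boundary divisor of its moduli space. At genus one, the potential of Bershadsky, Cecotti, Ooguri and Vafa (BCOV) \cite{BCOV} should tend there to the logarithm of a Borcherds product.

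Along this divisor the mirror map reduces to that of a family of lattice polarized K3 surfaces, as studied by Lian and Yau \cite{LY}. The corresponding geometry is a Tyurin degeneration $Y_1\cup_SY_2$ along a K3 surface $S$ \cite{Ty,DHT}. Hosono and Kanazawa \cite{HK} transferred the BCOV formula directly to families of K3 surfaces, and obtained eta products and the Igusa cusp form $\chi_{10}$. These results raise the question of whether the geometry of the degeneration alone forces such modular forms to appear.

So far the formula (\ref{eq:HM}) has been obtained from periods in two ways. One is to solve explicit Picard--Fuchs equations, as in \cite{Kaw}, in Zagier's proof for the STU model \cite{KMPS}, and in the two-parameter families of Doran, Pioline and Schimannek \cite{DPS}. The other is to combine a mirror theorem with the Noether--Lefschetz theory of a K3 fibered mirror manifold \cite{MP,KMPS}. In the classification program of Enoki and Watari \cite{EW} the modular form is an input. For general Tyurin degenerations, a related modularity of BPS indices is conjectured in \cite{HMWW}. In this paper we derive (\ref{eq:HM}) from Hodge theory, using neither a mirror manifold nor a differential equation.

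\medskip

Let $S$ be polarized by a lattice $\check M$ with $\check M^\perp=U\oplus M$, and let $X$ be the moduli space of such surfaces. We assume throughout that
\begin{equation}\label{eq:star}
r\geq3,\quad\text{and $A_M:=M^\vee/M$ is generated by at most $r-2$ elements.}
\end{equation}
This holds automatically when $r\geq11$, and also when $r\geq3$ and $M$ contains $U$. The limit mixed Hodge structure of a Tyurin degeneration gives a normal function with values in the symmetric square of $\check M^\perp$. We call a normal function of this type on a Zariski open subset of $X$ a \emph{one-loop prepotential} (Definition \ref{def:P}). It is locally described by a holomorphic function $F(t)$, and no condition is imposed on where it is singular. Our main result, \textbf{Theorem \ref{thm:main}}, is an isomorphism
\[
\{\text{one-loop prepotentials}\}\ \simeq\ \left\{\begin{matrix}\text{weakly holomorphic modular forms $f$ of}\\ \text{weight $-1-\frac r2$ with rational coefficients}\end{matrix}\right\}
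\]
under which $F=F_f+(\text{a real polynomial})$ near the cusp.

We apply this to Tyurin degenerations with $b_3(Y_i)=0$. In \textbf{Theorem \ref{thm:tyurin}} we find that the Harvey--Moore formula always holds after summing over the sheets of the K3 period map. It holds without the sum if $Y_1\cup Y_2$ is determined by the periods of $S$, which we call the Torelli property. In this case we prove in \textbf{Theorem \ref{thm:BCOV}} that the BCOV invariant of Fang, Lu and Yoshikawa \cite{FLY} behaves as
\[
\mathcal T_{\mathrm{an}}\sim|e^{2\pi is}|^{2\kappa}\,(\im s)^{r+2+\frac\chi{12}}\,\|\Psi(t)\|^2\qquad(\im s\to\infty),
\]
where $\Psi$ is an automorphic form of weight $4+\frac{\chi}{12}$. It is a Borcherds product if the period map misses only Heegner divisors. Borcherds products were previously known to occur in the BCOV invariant for special threefolds, such as those of Borcea--Voisin type \cite{FLY,Yo}.

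In \textbf{Proposition \ref{prop:quartic}} we verify all the hypotheses for a class of threefolds built from rational curves on quartic surfaces. Their prepotentials are singular only along vectors which we call small. \textbf{Theorem \ref{thm:mirror}} identifies prepotentials of this kind, for $r\leq17$, with numerical curve classes on the moduli space of the mirror K3 surfaces. The Yau--Zaslow series $1/\eta^{24}$ thus emerges from the periods, in agreement with the conjecture of Doran, Harder and Thompson \cite{DHT} that Tyurin degenerations are mirror to K3 fibrations.

Our proof studies the first correction $G$ to the Weil--Petersson potential, a function familiar in physics \cite{AFGNT,dWKLL}. We show that $G$ is a higher Green function. The link between normal functions and higher Green functions on modular curves is due to Mellit \cite{Me} and to Doran and Kerr \cite{DK}. The passage from $f$ to $F_f$ by a theta lift goes back to \cite{HM,Ko,Bo1}. Our contribution is the opposite direction, for which we adapt the strategy of Bruinier's converse theorem \cite{Br1,Br2}.

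We do not treat $r=1,2$. We do not know whether the Torelli property always holds, and we do not determine the Borcherds input of $\Psi$ in terms of $f$.

\medskip

The paper is organized as follows. In Sect.~2, we introduce one-loop prepotentials and locate their singularities. In Sect.~3, we prove the main theorem. In Sect.~4, we apply it to Tyurin degenerations. Sect.~5 contains the relation to Noether--Lefschetz numbers and the examples. In Sect.~6, we study the BCOV torsion. Two lemmas on lattices are proved in Appendix A.

\section{\textbf{One-loop prepotentials on period domains}}

We first fix notation for period domains and modular forms. We then describe our normal functions in the tube domain coordinates.

\subsection{Period domains and modular forms}
Set $T=U\oplus M$ and $V=T\otimes\Q$. We write vectors as $(a,b,\beta)$, with square $2ab+\beta^2$, and put $e=(0,1,0)$. The period domain $\Omega$ is parametrized by
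\[
w=w(t)=(1,-\tfrac12t^2,t),\qquad t=x+iy\in M\otimes\R+iC_M,
\]
where $C_M$ is the positive cone. We have $(w,\bar w)=2y^2$, and we write $|y|=\sqrt{y^2}$. Let $(K_{ab})$ be the Gram matrix of a basis of $M$, and let $t^a$ be the coordinates in this basis. We set $w_a=\partial_aw$ and $\Box=\sum K^{ab}\partial_a\partial_b$.

Let $\Gamma\subset O(T)$ be the subgroup which preserves $\Omega$ and acts trivially on $A_M$. We put $X=\Gamma\backslash\Omega$ and denote by $\cL$ the Hodge line bundle, with frame $w$. For $\delta\in T^\vee$ with $\delta^2<0$, the function $\ell_\delta=(\delta,w)$ defines a hyperplane $\delta^\perp\subset\Omega$. The Heegner divisor $Z(m,\gamma)$ is the sum of the $\delta^\perp$ over $\delta\in\gamma+T$ with $\delta^2=2m$.

Set $k=-1-\frac r2$, and let $\rho_M$ be the Weil representation on $\C[A_M]$ as in \cite{Bo1}. Suppose we prescribe finitely many numbers $c(m,\gamma)=c(m,-\gamma)$ with $m<0$ and $m\equiv\frac12\gamma^2$ mod $\Z$. They form the principal part of a unique harmonic Maass form of weight $k$ and type $\rho_M$,
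\begin{equation}\label{eq:maass}
f(\tau)=\sum_{m,\gamma}c(m,\gamma)q^m\ee_\gamma+\sum_{m<0,\,\gamma}c^-(m,\gamma)\,\Gamma(1-k,4\pi|m|v)\,q^m\ee_\gamma ,
\end{equation}
where $q=e^{2\pi i\tau}$ and $v=\im\tau$ \cite{Br1,BF}. Up to non-zero factors, the numbers $\overline{c^-(-n,\gamma)}$ are the coefficients of a cusp form of weight $2-k$ and type $\bar\rho_M$, the shadow of $f$. If the shadow vanishes and the principal part is rational, then all $c(m,\gamma)$ are rational \cite{McG}. We denote by $\mathrm M^!_k$ the $\Q$-vector space of these forms.

\subsection{Normal functions}
We regard $V$ as a variation of Hodge structure of weight zero with $V^{1,-1}=\C w$. Let $E\subset\mathrm{End}(V)$ be the subvariation of trace-free self-adjoint endomorphisms. Its Hodge filtration satisfies
\[
\Fil^0=\{\nu\mid\nu w\in\C w\},\qquad\Fil^1=\{\nu\mid\nu w=0,\ \nu(w^\perp)\subset\C w\}.
\]

\begin{defn}[\textbf{One-loop prepotential}]\label{def:P}
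A one-loop prepotential is an extension of $\Q$ by $E(1)$ in the category of admissible variations of mixed Hodge structure on a non-empty Zariski open subset of $X$. We identify extensions which agree on a smaller open subset, and denote the resulting $\Q$-vector space by $\cP$.
\end{defn}

Such an extension is given by a multi-valued holomorphic section $\nu$ of $E_\C/\Fil^1$, defined outside a $\Gamma$-invariant divisor of $\Omega$. It is horizontal, i.e., $\partial_a\nu\in\Fil^0$. Its branches and $\Gamma$-translates differ by constants in $E$, and it is determined up to such a constant. From admissibility \cite{Kas} we need only the following consequence: at a general point of a divisor $\{z=0\}$ in $\Omega$,
\begin{equation}\label{eq:adm}
\nu=\frac{\log z}{2\pi i}\,N+(\text{holomorphic}),\qquad N\in E.
\end{equation}

\begin{lem}\label{lem:jet}
The map $\nu\mapsto F=\frac12(\nu w,w)$ identifies local horizontal sections of $E_\C/\Fil^1$ with holomorphic functions. We have
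\begin{equation}\label{eq:G}
G[F]:=\im\frac{(\nu w,\bar w)}{(w,\bar w)}=\im\Big(\frac{F-i\sum y^a\partial_aF}{y^2}-\frac{\Box F}{r+2}\Big).
\end{equation}
Moreover, $G[F]=0$ if and only if $\nu$ is a constant in $E_\R$.
\end{lem}

\begin{proof}
The vectors $w,w_a,e$ form a basis whose non-zero products are $(w,e)=1$ and $(w_a,w_b)=K_{ab}$. Hence $(\nu w,w)$, $(\nu w,w_a)$, $(\nu w,e)$ and $(\nu w_a,w_b)$ are coordinates on $E_\C/\Fil^1$, subject only to the trace relation $2(\nu w,e)+\sum K^{ab}(\nu w_a,w_b)=0$. Since $\partial_bw_a=-K_{ab}e$, horizontality is equivalent to
\begin{equation}\label{eq:jet}
\partial_aF=(\nu w,w_a),\qquad\partial_a\partial_bF=(\nu w_a,w_b)-K_{ab}(\nu w,e).
\end{equation}
The trace relation then reads $(\nu w,e)=-\Box F/(r+2)$. This proves the first claim, and (\ref{eq:G}) follows from $\bar w=w-2i\sum y^aw_a+2y^2e$.

A real constant clearly gives $G[F]=0$. Conversely, suppose $G[F]=0$ and put $u(t)=\nu(t)w(t)$. Treating $t$ and $\bar t$ as independent, we get $(u(t),\overline{w(t')})=(w(t),\overline{u(t')})$. Since the vectors $w(t')$ span $V_\C$, we have $u=Lw$ for a constant endomorphism $L$ whose adjoint is $\bar L$. The trace-free self-adjoint part $\nu_0$ of $L$ is therefore real, and $F=\frac12(\nu_0w,w)$.
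\end{proof}

We shall often write $F$ for an element of $\cP$. The function $G[F]$ is single-valued and $\Gamma$-invariant.

\subsection{Singularities}
For $\delta\in V$ define $\delta^{[2]}\in E$ by $\delta^{[2]}u=(\delta,u)\delta-\frac{\delta^2}{r+2}u$.

\begin{prop}\label{prop:sing}
For $F\in\cP$ there are rational numbers $a(m,\gamma)=a(m,-\gamma)$, $m<0$, almost all zero, such that near every point of $\Omega$
\begin{equation}\label{eq:sing}
\nu=\sum_{\pm\delta}a(\tfrac12\delta^2,\delta)\,\frac{\log\ell_\delta}{2\pi i}\,\delta^{[2]}+(\text{holomorphic}).
\end{equation}
The sum is over the pairs of primitive vectors $\pm\delta\in T^\vee$ orthogonal to the point.
\end{prop}

\begin{proof}
Let $Z\subset\Omega$ be an irreducible divisor, and let $N$ be as in (\ref{eq:adm}). Horizontality gives $N\in\Fil^0$ along $Z$, so that $Z$ lies in one eigenspace of $N$. As $r\geq3$, the quadric $(w,w)=0$ contains no projective space of dimension $r-1$. Hence this eigenspace has dimension at least $r+1$, and its eigenvalue is rational. Thus $N$ is a scalar plus a rational self-adjoint map of rank at most one. If $N\neq0$, we get $N=a\,\delta^{[2]}$ and $Z=\delta^\perp$ with $\delta\in T^\vee$ primitive, and necessarily $\delta^2<0$.

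The number $a$ depends only on the $\Gamma$-orbit of $\pm\delta$. By Lemma \ref{lem:eichler}, it is a function of $\delta^2$ and the class of $\delta$ in $A_M$. Only finitely many orbits occur, since the singular divisor is algebraic. Finally, subtract the sum in (\ref{eq:sing}) from $\nu$. The difference is single-valued and holomorphic outside codimension two, hence holomorphic.
\end{proof}

By M\"obius inversion there are unique rational numbers $c(m,\gamma)$, $m<0$, almost all zero, with
\begin{equation}\label{eq:ac}
a(m,\gamma)=-\sum_{j\geq1}j^2\,c(j^2m,j\gamma).
\end{equation}
We call the harmonic Maass form $f$ with this principal part the \emph{form attached to $F$}.

\section{\textbf{The Harvey--Moore formula}}

We will identify $G[F]$ with a theta lift of $f$. The holomorphy of $F$ will then force the shadow of $f$ to vanish.

\subsection{The Green function}
Let $\Delta=\sum g^{a\bar b}\partial_a\bar\partial_b$ be the Laplacian of the invariant metric with K\"ahler potential $-\log y^2$.

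\begin{prop}\label{prop:green}
There is a constant $c_r>0$ such that $\Delta G[F]=c_rG[F]$ for every holomorphic function $F$. If $F\in\cP$, then $G[F]$ is integrable on $X$.
\end{prop}

\begin{proof}
We have $E_\C=E_\R\oplus iE^{0,0}_\R\oplus\Fil^1$. Accordingly we write $\nu\equiv\alpha+iR$ mod $\Fil^1$, with smooth real sections $\alpha$ and $R$, the latter of type $(0,0)$. On a holomorphic disc with coordinate $z$, the flat connection decomposes as $\partial_z=\nabla_z+\theta$ and $\partial_{\bar z}=\nabla_{\bar z}+\theta^*$. Here $\nabla$ preserves the Hodge decomposition and the Hodge metric, $\theta$ has type $(-1,1)$, and $\theta^*$ is its adjoint.

Since $\nu$ is horizontal and holomorphic, we have
\[
\partial_z(\alpha+iR)\in\Fil^0,\qquad\partial_z(\alpha-iR)\in\overline{\Fil^1}.
\]
These two subspaces are complementary, and the difference of the two vectors is $2i(\nabla_zR+\theta R)$. Therefore $\partial_z(\alpha+iR)=2i\nabla_zR$ and, after conjugation, $\partial_{\bar z}(\alpha+iR)=2i\theta^*R$. Comparing the $(0,0)$ parts of the mixed derivatives, we obtain
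\begin{equation}\label{eq:bochner}
\nabla_{\bar z}\nabla_zR=\theta\theta^*R .
\end{equation}

The vectors of $E_\R$ fixed by the stabilizer $SO(2)\times SO(r)$ of a point form a line. The function $G[F]=(Rw,\bar w)/(w,\bar w)$ is the inner product of $R$ with an invariant section $\pi$ of this line, and $\nabla\pi=0$. The sum of $\theta\theta^*$ over an orthonormal basis of tangent directions is an invariant self-adjoint operator, so it multiplies $\pi$ by a constant $c_r$. Thus (\ref{eq:bochner}) gives $\Delta G[F]=c_rG[F]$. We have $c_r>0$ because $G[i]=1/y^2$ is positive and strictly plurisubharmonic.

Now let $F\in\cP$. From (\ref{eq:bochner}) we get $\partial_z\partial_{\bar z}|R|^2\geq2|\nabla_zR|^2$, while $\big|\partial_z|R|^2\big|\leq2|R||\nabla_zR|$. It follows that the $\Gamma$-invariant function $\varphi=(1+|R|^2)^{1/2}$ is plurisubharmonic. On $\delta^\perp$ the Hodge norm of $\delta^{[2]}$ depends only on $\delta^2$. So (\ref{eq:sing}) gives $\varphi\leq-C\sum\log|\ell_\delta|+O(1)$ near each point, where the sum is over the singular hyperplanes and $C$ is independent of the point.

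Choose non-zero holomorphic automorphic forms $\Psi_0,\dots,\Psi_n$ of the same weight such that $\Psi_0$ vanishes on the singular hyperplanes, and $\Psi_1,\dots,\Psi_n$ have no common zero on the Baily--Borel compactification $\overline X$. Then $\varphi+C\log|\Psi_0/\Psi_j|$ is locally bounded above on $X\cap\{\Psi_j\neq0\}$, and so it is plurisubharmonic there. The space $\overline X$ is normal, and its boundary has codimension at least two. By \cite{GR} the function remains locally bounded above along the boundary. As $\overline X$ is compact, we obtain
\[
|G[F]|\leq C'\Big(1+\sum_j\big|\log|\Psi_j/\Psi_0|\big|\Big).
\]

The right hand side is integrable (cf. \cite[Chap.~4]{Br1}). Indeed, on a Siegel set each $\Psi_j$ is bounded, and the mean of $\log|\Psi_j|$ over $x$ is convex in $y$. So the mean of $\big|\log|\Psi_j|\big|$ grows at most linearly in the coordinates of $y$. For $r\geq3$, linear functions are integrable on Siegel sets against $dx\,dy/(y^2)^r$.
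\end{proof}

\subsection{Theta lifts}
For $f$ as in (\ref{eq:maass}), the function $h=\frac1{2\pi i}\partial_\tau f-\frac{k}{4\pi v}f$ has weight $1-\frac r2$. Its coefficient of $q^m\ee_\gamma$ is
\[
h(m,\gamma;v)=c(m,\gamma)\Big(m+\frac{r+2}{8\pi v}\Big)+c^-(m,\gamma)\,\psi_m(v),
\]
where a direct calculation gives
\[
\psi_m(v)=\frac{r+2}{8\pi v}\int_{4\pi|m|v}^\infty(\sigma-4\pi|m|v)\,\sigma^{r/2}e^{-\sigma}d\sigma>0 .
\]
Let $\Phi_f$ be Borcherds' regularized theta lift of $h$ to $\Omega$, divided by $4\pi(r+2)$. We use the following known properties (\cite[Thms.~6.2, 7.1]{Bo1}, \cite[Chaps.~2, 4]{Br1}, \cite[Sect.~4]{BEY}).

\smallskip
\noindent(a) The function $\Phi_f$ is a finite linear combination of Bruinier's Green functions at the parameter $\frac r4+\frac32$ \cite[Prop.~4.7]{BEY}. It is therefore integrable on $X$. Away from its singularities it is an eigenfunction of $\Delta$, with the eigenvalue shared by $(y^2)^{1+r/2}$ and $(y^2)^{-1}$, namely $c_r$.

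\smallskip
\noindent(b) With $a(m,\gamma)$ given by (\ref{eq:ac}), near each point we have
\[
\Phi_f=\sum_{\pm\delta}\frac{a(\frac12\delta^2,\delta)\,\delta^2}{2\pi(r+2)}\log|\ell_\delta|+O(1),
\]
the sum being as in (\ref{eq:sing}).

\smallskip
\noindent(c) Let $B\subset C_M$ be a ball on which $y^2$ is sufficiently large, and which meets no wall $(\beta,y)=0$ with $\beta^2<0$ and $c(\frac12\beta^2,\beta)\neq0$. On the tube $M\otimes\R+iB$ we have
\begin{multline*}
\Phi_f=\Phi^0(y)+\frac{\sqrt2\,|y|}{4\pi(r+2)}\sum_{\beta\in M^\vee}\sum_{n\geq1}e^{2\pi in(\beta,x)}\\
\times\int_0^\infty h(\tfrac12\beta^2,\beta;v)\exp\Big(-\frac{\pi n^2y^2}{2v}-\frac{2\pi v(\beta,y)^2}{y^2}\Big)\frac{dv}{v^{3/2}},
\end{multline*}
where $\Phi^0$ is homogeneous of degree one. We refer to such a tube as a \emph{tube near the cusp}. The series (\ref{eq:HM}) converges on it.

\begin{prop}\label{prop:equal}
If $f$ is attached to $F\in\cP$, then $G[F]=\Phi_f$.
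\end{prop}

\begin{proof}
We have $(\delta^{[2]}w,\bar w)/(w,\bar w)=-\frac{\delta^2}{r+2}+O(|\ell_\delta|^2)$. So (\ref{eq:sing}) and (b) show that $u=G[F]-\Phi_f$ is locally bounded. It solves $\Delta u=c_ru$ outside a divisor, and hence everywhere. It is integrable by Proposition \ref{prop:green} and (a).

Convolve the characteristic functions of an exhaustion of $X$ by compact sets with a fixed invariant smooth kernel of compact support and mass one. This gives compactly supported functions $0\leq\chi_j\leq1$ such that $\chi_j\to1$ and $\Delta\chi_j\to0$ pointwise, with $\Delta\chi_j$ uniformly bounded. By Kato's inequality, $\Delta|u|\geq c_r|u|$ as distributions. Thus $c_r\int_X|u|\chi_j\leq\int_X|u|\Delta\chi_j\to0$, and $u=0$.
\end{proof}

\subsection{Modularity}

\begin{prop}\label{prop:mod}
The form $f$ attached to $F\in\cP$ lies in $\mathrm M^!_k$. On a tube near the cusp, $F-F_f$ is a real polynomial of degree at most four.
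\end{prop}

\begin{proof}
We first evaluate the terms of (c) which involve $c(m,\gamma)$. For $A>0$ and $A'\geq0$ we have
\[
\int_0^\infty e^{-A/v-A'v}\frac{dv}{v^{3/2}}=\sqrt{\frac\pi A}\,e^{-2\sqrt{AA'}},
\]
and inserting $1/v$ in the integrand multiplies this by $(1+2\sqrt{AA'})/2A$. For $(\beta,y)>0$, the terms $(n,\pm\beta)$ therefore contribute
\[
c(\tfrac12\beta^2,\beta)\Big(\frac{\beta^2}{2\pi(r+2)n}+\frac{1+2\pi n(\beta,y)}{8\pi^3n^3y^2}\Big)\operatorname{Re}e^{2\pi in(\beta,t)} .
\]
By (\ref{eq:G}), this equals $c(\frac12\beta^2,\beta)\,G[(2\pi in)^{-3}e^{2\pi in(\beta,t)}]$. The terms with $\beta=0$ add up to $c(0,0)\zeta(3)/16\pi^3y^2$. So all these terms together give $G[F_f]$, and Proposition \ref{prop:equal} yields
\begin{equation}\label{eq:diff}
G[F-F_f]=\Phi^0(y)+\sum_{\mu^2<0}e^{2\pi i(\mu,x)}W_\mu(y),\qquad W_\mu=\sum_{n\beta=\mu}c^-(\tfrac12\beta^2,\beta)\,I_{n,\beta}.
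\end{equation}
Here $I_{n,\beta}$ is the corresponding integral of $\psi_{\beta^2/2}$. Since $\psi_m$ is positive and decays exponentially, $I_{n,\beta}$ is positive and real analytic on all of $C_M$, and it is $O(e^{-\varepsilon|y|})$ for large $|y|$.

Fix $\mu$ with $\mu^2<0$, and choose $\xi\in C_M$ orthogonal to $\mu$. For a holomorphic function $H$, formula (\ref{eq:G}) shows that $y^2G[H]$ is the imaginary part of a polynomial of degree at most two in $\bar t$ with holomorphic coefficients. It is therefore annihilated by $\partial_\xi^3\bar\partial_\xi^3$. We apply this to (\ref{eq:diff}) and take the $\mu$-th Fourier coefficient. It follows that, for $y\in B$,
\[
\sigma\longmapsto(y+\sigma\xi)^2\,W_\mu(y+\sigma\xi)
\]
is a polynomial for small $\sigma$, and by analyticity for all $\sigma\geq0$. It tends to zero as $\sigma\to\infty$, so $W_\mu=0$. By induction on the divisibility of $\mu$ in $M^\vee$, we get $c^-(\frac12\mu^2,\mu)=0$ for all $\mu$. By Lemma \ref{lem:vanish} the shadow of $f$ vanishes, so that $f\in\mathrm M^!_k$.

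Now $H=F-F_f$ satisfies $G[H]=\Phi^0(y)$. Since $G$ commutes with real translations, $G[\partial_aH]=0$. By Lemma \ref{lem:jet} each $\partial_aH$ is a real polynomial, so $H$ is a polynomial whose cubic part is real. The operator $G$ lowers the degree of homogeneity by two, and $\Phi^0$ has degree one. Hence the rest of $H$ lies in the kernel of $G$, and equals $\frac12(\nu_0w,w)$ with $\nu_0\in E_\R$.
\end{proof}

\begin{thm}\label{thm:main}
Under the assumption {\rm(\ref{eq:star})}, the map $F\mapsto f$ is an isomorphism
\[
\cP\ \xrightarrow{\ \sim\ }\ \mathrm M^!_{-1-r/2}.
\]
We have $G[F]=\Phi_f$. On every tube near the cusp, $F$ equals the Harvey--Moore series {\rm(\ref{eq:HM})} up to a real polynomial of degree at most four.
\end{thm}

\begin{proof}
Only bijectivity remains. If $f=0$, then $G[F]=0$ and $\nu$ is a constant in $E_\R$. Its class in $E\otimes\R/\Q$ is $\Gamma$-invariant, hence zero. So the extension splits.

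Let $f\in\mathrm M^!_k$, and define $a(m,\gamma)$ by (\ref{eq:ac}). We work on the cover $X'$ of $X$ given by a neat normal congruence subgroup. Let $Z\subset X'$ be the union of the Heegner divisors which occur in the principal part of $f$. There is an exact sequence of mixed Hodge structures
\[
H^1(X',E(1))\to H^1(X'\setminus Z,E(1))\xrightarrow{\mathrm{res}}H^0(Z^{\mathrm{sm}},E)\to H^2(X',E(1)).
\]
The first group vanishes by \cite[Chap.~IX]{Ma}. The sections $a(\frac12\delta^2,\delta)\delta^{[2]}$ define a Hodge class in the third group. Its image in the fourth is $-\frac12\sum_{m<0,\gamma}c(m,\gamma)C(m,\gamma)$, where $C(m,\gamma)$ is the class of $Z(m,\gamma)$ with the coefficient $\delta^{[2]}$ on each $\delta^\perp$.

By Funke and Millson \cite{FM}, $\sum C(m,\gamma)q^{-m}\ee_\gamma$ is a cusp form of weight $2-k$ and type $\bar\rho_M$. Its pairing with $f$ has weight two, so its constant term vanishes. This says that the above image is zero. Our Hodge class is thus the residue of a unique class in $H^1(X'\setminus Z,E(1))$, which is a Hodge class by strictness.

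Since $E$ has no flat global sections, Hodge classes in this group correspond bijectively to admissible extensions of $\Q$ by $E(1)$ \cite{Sa}. By uniqueness the extension is invariant under the covering group, and it defines an element of $\cP$. The form attached to it is $f$.
\end{proof}

\subsection{Borcherds products}
We shall also need the analogous statement for automorphic forms. It is Bruinier's converse theorem, with Lemma \ref{lem:vanish} in place of his splitting hypothesis.

\begin{prop}\label{prop:conv}
Let $M$ be any even hyperbolic lattice of rank at least three. A meromorphic automorphic form for $\Gamma$ whose divisor is a linear combination of the $Z(m,\gamma)$ is, up to a power and a constant, a Borcherds product.
\end{prop}

\begin{proof}
By \cite[Thm.~5.11]{Br1} and \cite[Sect.~4]{Br2}, it suffices to show that Bruinier's lift $\Lambda$, from cusp forms of weight $1+\frac r2$ to harmonic $(1,1)$-forms, is injective. Suppose $\Lambda(g)=0$. As in the proof of \cite[Thm.~5.12]{Br1}, the Fourier expansion of $\Lambda(g)$ shows that the coefficient of $g$ of index $(-\frac12\beta^2,\beta)$ vanishes for all $\beta\in M^\vee$. Then $g=0$ by Lemma \ref{lem:vanish}.
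\end{proof}

\section{\textbf{Tyurin degenerations and instanton numbers}}

\subsection{Weak coupling limits}
Let $\mathfrak X\to\mathcal M$ be a flat projective morphism of smooth quasi-projective varieties, and let $D\subset\mathcal M$ be a smooth divisor with local equation $z$. We allow $\mathcal M$ and $D$ to be disconnected. We assume that the fibers outside $D$ are Calabi--Yau threefolds with $h^{1,0}=h^{2,0}=0$. We assume that each fiber over $D$ is a union $Y_1\cup_SY_2$ of two smooth threefolds along an anticanonical K3 surface, near which the family has the form $u_1u_2=z$.

After an \'etale base change, we identify the primitive closure of the image of $H^2(Y_1,\Z)\oplus H^2(Y_2,\Z)$ in $H^2(S,\Z)$ with a fixed lattice $\check M$. We suppose $\check M^\perp=T$, so that the surfaces $S$ define a period map $D\to X$.

\begin{defn}
We call $D$ a \emph{weak coupling limit} if $b_3(Y_1)=b_3(Y_2)=0$, $D$ has pure dimension $r$, and $D\to X$ is quasi-finite. It has the \emph{Torelli property} if the fibers $Y_1\cup Y_2$ lying over a general point of $X$ are all isomorphic.
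\end{defn}

\subsection{Period integrals}\label{subsec:periods}
By Steenbrink's spectral sequence \cite{St}, the limit mixed Hodge structure on $H^3$ has the graded pieces $\mathrm{Gr}_2=V(-1)$, $\mathrm{Gr}_3=0$ and $\mathrm{Gr}_4=V(-2)$. In particular $h^{2,1}=r+1=\dim\mathcal M$. Choosing a rational Lagrangian complement to $W_2$, we write $H^3=V\oplus V$. The logarithm of the monodromy is then $(u,v)\mapsto(0,u)$, and the intersection form is proportional to $(u,v')-(v,u')$.

The nilpotent orbit along $D$ is an admissible variation of mixed Hodge structure on the punctured normal bundle of $D$ \cite{Kas,Sa}. Its Hodge filtration is obtained from the split one by a map $(u,v)\mapsto(u,v+\mathcal Nu)$, with $\mathcal N\in\mathrm{End}(V_\C)$ defined modulo $\Fil^1$. By the first Riemann bilinear relation we can take $\mathcal N$ self-adjoint. We decompose it as
\[
\mathcal N=s\cdot\mathrm{id}+\nu,\qquad\nu\in E_\C/\Fil^1 .
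\]
Then $\nu$ is an admissible extension of $\Q$ by $E(1)$ on $D$. The function $s=\frac{\log z}{2\pi i}+(\text{holomorphic})$ is an admissible extension of $\Q$ by $\Q(1)$. This means that a power of $e^{2\pi is}$ is an algebraic function on the normal bundle. It is the invariant dilaton of \cite{dWKLL}.

Near a general point of $D$ we use $t$ as coordinates and put $F=\frac12(\nu w,w)$. Up to terms exponentially small in $\im s$, the period vector of the holomorphic three-form is
\begin{equation}\label{eq:Pi}
\Pi=\big(w,(s+\nu)w\big).
\end{equation}
Set $t^0=((s+\nu)w,e)=s-\frac{\Box F}{r+2}$ and
\begin{equation}\label{eq:prep}
\mathcal F=\tfrac12\,t^0\,(t,t)+F(t).
\end{equation}
Pair $(s+\nu)w$ with the basis of $M$ and with $(1,0,0)$. By (\ref{eq:jet}), the results are $\partial_a\mathcal F$ and $2\mathcal F-\sum_{i=0}^rt^i\partial_i\mathcal F$. Also the second entry of $w$ is $-\partial_0\mathcal F$. Thus $t^0,\dots,t^r$ are special coordinates, and (\ref{eq:prep}) is the prepotential of the family modulo exponentially small terms. The coefficients of the trilogarithms in $F$ are the instanton numbers of degree zero in $t^0$.

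\begin{thm}\label{thm:tyurin}
Let $D$ be a weak coupling limit, and let $F_1,\dots,F_d$ be the functions in {\rm(\ref{eq:prep})} on the sheets of $D\to X$.
\begin{enumerate}
\item There is a form $f\in\mathrm M^!_{-1-r/2}$ such that, near the cusp, $\frac1d\sum F_j$ equals the Harvey--Moore series $F_f$ up to a real polynomial.
\item If $D$ has the Torelli property, the same holds for each $F_j$. The instanton numbers are then $n_\beta=c(\frac12\beta^2,\beta)$. Moreover $a(\frac12\delta^2,\delta)=0$ for every primitive $\delta$ such that a general point of $\delta^\perp$ lies over the image of $D$.
\end{enumerate}
\end{thm}

\begin{proof}
The map $D\to X$ is finite and \'etale over a Zariski open set. There the trace of the admissible extension $\nu$ is an element of $\cP$, with function $\sum F_j$. So (1) follows from Theorem \ref{thm:main}.

By \cite{KN}, the semistable smoothings of $Y_1\cup Y_2$ are induced from a single one over a smooth germ. Since $H^0(T_{Y_i}(-\log S))=H^0(\Omega^2_{Y_i}(\log S))=0$, the fiber has no vector fields, and this germ has dimension $h^{2,1}=r+1$. At a general point of $D$ the classifying map of our family is an immersion. Along $D$ this is because the period map is one, and transversally it follows from the equation $u_1u_2=z$. The classifying map is therefore an isomorphism.

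The Torelli property thus implies that the germs of $\mathfrak X\to\mathcal M$ on the $d$ sheets are isomorphic. At a very general point these isomorphisms induce $\pm1$ on $T$, and hence the identity on $E$. So the $d$ extensions coincide, and $\nu$ is the pull-back of an element of $\cP$. The last claim holds because $\nu$ has no singularities on $D$.
\end{proof}

\section{\textbf{Noether--Lefschetz numbers and examples}}

We call $\delta\in T^\vee$ \emph{small} if $-2<\delta^2<0$, or if $\delta\in T$ and $\delta^2=-2$. Let $\cP_{\mathrm{small}}\subset\cP$ consist of the prepotentials which are singular only on hyperplanes of small vectors. By (\ref{eq:ac}), $F\in\cP_{\mathrm{small}}$ if and only if $\eta^{24}f$ is a holomorphic modular form whose constant term lies in $\Q\,\ee_0$.

\subsection{Mirror symmetry}
Let $X_M$ be the moduli space of the mirror $M$-polarized K3 surfaces. It is defined by the lattice $U\oplus\check M$ and has dimension $20-r$. Let $\mathrm{NL}\subset\mathrm{Pic}(X_M)\otimes\Q$ be the span of $\cL$ and the Heegner divisors. We call a linear form $C$ on $\mathrm{NL}$ a \emph{numerical curve class}. By \cite{Bo2,McG},
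\[
\Theta_C=-C(\cL)\,\ee_0+\sum_{n>0,\,\gamma}C\big(Z(-n,\gamma)\big)\,q^n\ee_\gamma
\]
is a holomorphic modular form of weight $11-\frac r2$ and type $\rho_M$. When $C$ is the base curve of a smooth K3 fibration, the coefficients of $\Theta_C/\eta^{24}$ are the genus zero Gopakumar--Vafa invariants of its fiber classes \cite{MP,KMPS}.

\begin{thm}\label{thm:mirror}
Assume also that $r\leq17$. Then $C\mapsto f=\Theta_C/\eta^{24}$ defines an isomorphism from the space of numerical curve classes on $X_M$ onto $\cP_{\mathrm{small}}$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, the map is defined and injective. Let $F\in\cP_{\mathrm{small}}$, and put $\Theta=\eta^{24}f$. We must show that the coefficients of $\Theta$ satisfy every linear relation which holds among $-\cL$ and the $Z(-n,\gamma)$ on $X_M$.

Such a relation is given by a meromorphic automorphic form. Since $\check M$ has rank at least three, Proposition \ref{prop:conv} shows that it comes from a weakly holomorphic form $g$ of weight $\frac r2-9$ and type $\bar\rho_M$. The pairing of $g$ with $\Theta$ has weight two, so its constant term vanishes. As the constant term of $\Theta$ lies in $\Q\,\ee_0$, this is the required relation.
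\end{proof}

\subsection{Threefolds from quartic surfaces}
Let $S_0\subset\PP^3$ be a smooth quartic with hyperplane class $H$. Let $C_1,\dots,C_n$ be smooth rational curves on $S_0$, not necessarily distinct, with $\sum C_j\sim4H$. For example, a hyperplane section which splits into lines and conics may be taken four times. Let $\check M$ be the primitive closure of the span of the $C_j$, and assume that its rank is at most nine. Then $\check M^\perp=U\oplus M$ by \cite{Ni}, and (\ref{eq:star}) holds.

Blow up $\PP^3$ successively along the curves $C_j$ on the strict transform of the quartic. We obtain a threefold $Y$ with $b_3=0$, in which the quartic is anticanonical and has trivial normal bundle. It is thus the fiber over $0$ of a K3 fibration $\phi:Y\to\PP^1$. Consider the fiber product of $Y$ with the projective conic $u_1u_2=z$, mapped to $\PP^1$ by $u_1+u_2$. For small $z\neq0$ it is a Calabi--Yau threefold, namely the double cover of $Y$ branched along the fibers $\phi=\pm2\sqrt z$. For $z=0$ it is $Y\cup_{S_0}Y$.

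\begin{prop}\label{prop:quartic}
As the quartic varies, this construction gives a weak coupling limit with the Torelli property, whose image in $X$ is the complement of the hyperplanes of small vectors. Hence $F\in\cP_{\mathrm{small}}$, and its instanton numbers are the coefficients of $\Theta/\eta^{24}$ for a holomorphic modular form $\Theta$ of weight $11-\frac r2$.
\end{prop}

\begin{proof}
Let $S$ be a marked K3 surface whose period is orthogonal to no small vector. Write a class $v\in\mathrm{Pic}(S)\setminus\check M$ as $v_1+\delta$, with $v_1\in\check M^\vee$ and $0\neq\delta\in T^\vee$. Then $\delta^2\leq-2$.

If $v^2=-2$, then $v_1\neq0$ and $v_1^2\geq0$. So $v$ is orthogonal to no vector of positive square in $\check M\otimes\R$. After changing the marking by reflections and a sign, the whole Weyl chamber of $\check M$ which contains $H$ is therefore ample on $S$. The class $H+\frac12(H,C_j)C_j$ is nef and big on $S_0$, and orthogonal there to no root other than $\pm C_j$. The same then holds on $S$, so $C_j$ is the class of a smooth rational curve.

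If $v^2=0$, then $v_1^2\geq2$, and $(v,H)^2\geq8$ by the Hodge index theorem. Hence $S$, like $S_0$, has no isotropic class of degree one or two. By \cite{SD}, $H$ is very ample.

We can thus carry out the construction for the universal K3 surface over an \'etale cover $D$ of the complement of the hyperplanes of small vectors. We choose $\phi$ locally on $D$, and take for $\mathcal M$ a Zariski neighborhood of $D\times\{0\}$ in $D\times\C$. The threefold $Y$ is determined by $S$ and the classes $H,C_j$. So the Torelli property follows from the global Torelli theorem for K3 surfaces, and the rest from Theorem \ref{thm:tyurin}.
\end{proof}

If $\check M$ has rank at least three, then $\Theta=\Theta_C$ for a unique $C$ by Theorem \ref{thm:mirror}. In this sense these threefolds have a K3 fibered mirror at the level of fiber class invariants.

\subsection{The Igusa cusp form $\chi_{10}$}
Take $\check M=U\oplus E_8(-1)\oplus E_7(-1)$, so that $M=U\oplus\langle-2\rangle$ and $r=3$. Forms of type $\rho_M$ correspond to Jacobi forms of index one. By Theorem \ref{thm:main}, $\cP_{\mathrm{small}}$ is the two-dimensional space $J_{10,1}/\eta^{24}$.

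Following the conifold regularity of \cite{HK}, let us require that $F$ be regular where the K3 surface only acquires a node. This means $c(-1,0)=0$, and it leaves only the multiples of $\phi_{-2,1}=\phi_{10,1}/\eta^{24}$. The Serre derivative of the corresponding $f$ gives a multiple of the weak Jacobi form $\phi_{0,1}$, and the Borcherds product of $2\phi_{0,1}$ is $\chi_{10}$ \cite{GN}. So the conifold regular prepotential, which is unique up to scale, leads to the BCOV cusp form $\chi_{10}$ of \cite{HK}.

\section{\textbf{Weil--Petersson geometry and BCOV torsion}}

\subsection{The Weil--Petersson metric}
We return to a weak coupling limit. By (\ref{eq:Pi}), up to a constant factor and exponentially small terms, we have
\begin{equation}\label{eq:WP}
e^{-\mathcal K}=\|\Pi\|^2=y^2\big(\im s+G[F]\big).
\end{equation}
Under the Torelli property, the first correction to the K\"ahler potential $\mathcal K$ is thus the higher Green function $\Phi_f$.

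We also need the Hodge norm on $\det\Fil^2H^3$. The bundle $\Fil^2$ of the nilpotent orbit has the frame $(w,\mathcal Nw)$, $(w_a,\mathcal Nw_a)$, $(0,w)$. Let $\Xi$ be the exterior product of these vectors.

\begin{lem}\label{lem:det}
On $D$ we have $(\det\Fil^2)^{\otimes2}\simeq\cL^{\otimes4}$, with $\Xi^2$ corresponding to $w^4$. Moreover $\|\Xi\|^2\sim\mathrm{const.}\,(y^2)^2(\im s)^r$ as $\im s\to\infty$.
\end{lem}

\begin{proof}
The successive quotients of $\Fil^2$ are $\cL$, $w^\perp/\C w$ and $\cL$. The bilinear form trivializes the square of $\det(w^\perp/\C w)$, and $\det(w_a,w_b)$ is constant. This gives the first claim.

The number $\|\Xi\|^2$ is the absolute value of the Gram determinant for the hermitian intersection form. We may replace $w_a$ by its projection $w_a'$ to $V^{1,1}$. Then $(0,w)$ pairs non-trivially only with $(w,\mathcal Nw)$. Up to a constant, the determinant is
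\[
(w,\bar w)^2\det\big((\im\mathcal N)w'_a,\bar w'_b\big).
\]
Here $\im\mathcal N=\im s+O(1)$. Since $V^{1,1}$ is defined over $\R$, we have $|\det(w_a',\bar w_b')|=|\det(K_{ab})|$, and the second claim follows.
\end{proof}

\subsection{BCOV torsion}
Let $\mathcal T_{\mathrm{an}}$ be the BCOV invariant of the smooth fibers, defined by analytic torsion \cite{FLY}, and let $\chi$ be their Euler number. By an automorphic form of rational weight we mean a function some power of which is a meromorphic automorphic form for $\Gamma$.

\begin{thm}\label{thm:BCOV}
Let $D$ be a weak coupling limit with the Torelli property. There are a rational number $\kappa$ and an automorphic form $\Psi$ of weight $4+\frac\chi{12}$, with no zeros or poles over the image of $D$, such that
\begin{equation}\label{eq:BCOV}
\lim_{\im s\to\infty}\frac{\mathcal T_{\mathrm{an}}}{|e^{2\pi is}|^{2\kappa}\,(\im s)^{r+2+\frac\chi{12}}}=(y^2)^{4+\frac\chi{12}}\,|\Psi(t)|^2 .
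\end{equation}
If every divisor of $X$ missed by $D$ is a component of a Heegner divisor, then a power of $\Psi$ is a constant multiple of a Borcherds product. This is the case for all the families in Proposition \ref{prop:quartic}.
\end{thm}

\begin{proof}
We use the arithmetic Riemann--Roch theorem in the form of \cite[Thm.~2.3]{EFM}. For rational sections $\eta_{p,q}$ of $\det H^q(\Omega^p)$, it gives on each component of $\mathcal M\setminus D$
\[
\log\mathcal T_{\mathrm{an}}=\log|\varrho|^2+\frac\chi{12}\log\|\eta_{3,0}\|^2-\sum_{p,q}(-1)^{p+q}p\log\|\eta_{p,q}\|^2+\mathrm{const.},
\]
where a power of $\varrho$ is a rational function. The bundles with $p+q$ even are flat with finite monodromy, and $H^{1,2}$ is dual to $H^{2,1}$. Hence, for a sufficiently divisible $n$, we have $\mathcal T_{\mathrm{an}}^{\,n}=\|\sigma\|^2$ for a rational section $\sigma$ of
\[
\big((\Fil^3)^{2+\frac\chi{12}}\otimes\det\Fil^2\big)^{\otimes n}.
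\]
As $\mathcal T_{\mathrm{an}}$ is finite and positive, $\sigma$ has no zeros or poles outside $D$.

Let $n\kappa$ be the order of $\sigma$ along a component of $D$, measured in the canonical extension. After enlarging $n$, the function $e^{2\pi in\kappa s}$ is algebraic on the punctured normal bundle (Subsect.~\ref{subsec:periods}). Divide the leading term of $\sigma$ by it. By Lemma \ref{lem:det}, the quotient is a nowhere vanishing algebraic section of $\cL^{n(4+\chi/12)}$ on $D$, which we write as $\Psi^nw^{n(4+\chi/12)}$. Now (\ref{eq:WP}) and Lemma \ref{lem:det} give (\ref{eq:BCOV}) on $D$.

We saw in the proof of Theorem \ref{thm:tyurin} that the germs of the family on the $d$ sheets are isomorphic. So $\kappa$ and $|\Psi|$ do not depend on the sheet. The product of $\Psi^n$ over the sheets is then a meromorphic automorphic form for $\Gamma$ with absolute value $|\Psi|^{nd}$. This proves the first claim.

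Under the further hypothesis, the divisor of this form is a $\Gamma$-invariant sum of hyperplanes. By Lemma \ref{lem:eichler} and M\"obius inversion, it is a linear combination of the $Z(m,\gamma)$. So Proposition \ref{prop:conv} applies.
\end{proof}

\begin{rem}
The BCOV torsion of \cite{HK} is defined as the Petersson norm of a form of weight one. The right hand side of (\ref{eq:BCOV}) is a power of such a norm, and here it is a limit of analytic torsions. We do not claim that $\Psi$ satisfies the regularity conditions of \cite{HK}. The heterotic calculations \cite{HM,Kaw} suggest that $\Psi$ is the Borcherds product of a multiple of the Serre derivative of $f$. We leave this open.
\end{rem}

\appendix
\section{\textbf{Two lemmas on lattices}}

\subsection{Orbits of primitive vectors}
The following is a variant of Eichler's criterion.

\begin{lem}\label{lem:eichler}
Assume {\rm(\ref{eq:star})}. Two primitive vectors $\delta,\delta'\in T^\vee$ with the same negative square and the same class in $A_M$ are equivalent under $\Gamma$.
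\end{lem}

\begin{proof}
Let $\mathcal K_p\subset\mathrm{Spin}(V)(\Q_p)$ be the subgroup which preserves $T\otimes\Z_p$ and acts trivially on its discriminant group. Its image contains the transvections
\[
(a,b,\beta)\mapsto\big(a,\ b-(\beta,x)-\tfrac12ax^2,\ \beta+ax\big),\qquad x\in M_p=M\otimes\Z_p,
\]
and those with the roles of $a$ and $b$ exchanged. By (\ref{eq:star}), $M_p$ contains an even unimodular lattice of rank two, so every unit $u$ has the form $\frac12x^2$. The product of the reflections in $(1,u,0)$ and in $x$ also comes from $\mathcal K_p$, and it sends $(a,b)$ to $(-b/u,-ua)$.

Let $\delta=(a,b,\beta)$. If neither $a$ nor $b$ is a unit, then $\beta$ is primitive in $M_p^\vee$, and a transvection makes $b$ a unit. At most two of the products of reflections then give $a=1$. A further transvection moves $\beta$ to any prescribed element of its class, and $b$ is determined by $\delta^2$. Thus $g_p\delta=\delta'$ for some $g_p\in\mathcal K_p$.

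The rational space orthogonal to $\delta$ is indefinite of dimension at least four, so it represents every non-zero rational number. By Witt's theorem and composition with reflections, we find $g\in\mathrm{Spin}(V)(\Q)$ with $g\delta=\delta'$. Strong approximation for the spin group which fixes $\delta$ gives a rational element $g'$ of that group with $g'\in g^{-1}g_p\mathcal K_p$ for all $p$. Then $gg'$ defines an element of $\Gamma$ which sends $\delta$ to $\delta'$.
\end{proof}

\subsection{Vanishing of cusp forms}
The next lemma is trivial when $M$ contains $U$. In general we use old and new forms in the sense of \cite[Sect.~3]{Br2}.

\begin{lem}\label{lem:vanish}
Let $M$ be any even indefinite lattice of rank at least three. Let $g=\sum b(n,\gamma)q^n\ee_\gamma$ be a cusp form of type $\bar\rho_M$ and weight at least $\frac52$. If $b(-\frac12\beta^2,\beta)=0$ for all $\beta\in M^\vee$, then $g=0$.
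\end{lem}

\begin{proof}
Put $Q(x)=\frac12x^2$. For an even $\Z_p$-lattice $L$ of rank at least three, define
\[
L^\circ=\{x\in L\mid(x,L)\subset p\Z_p,\ Q(x)\in p\Z_p\},\qquad H_L=p^{-1}L^\circ/L\subset A_L .
\]
We call $\gamma\in A_L$ \emph{good} if $H_L=0$ or $\gamma\notin H_L^\perp$.

(1) \emph{A good class represents all of $Q(\gamma)+\Z_p$.} If $\gamma\notin H_L^\perp$, choose $x\in L^\circ$ with $(\gamma,x)$ a unit, and apply Hensel's lemma to $u\mapsto Q(\gamma+ux)$. If $H_L=0$, choose a primitive $x$ with $Q(x)\equiv0$ mod $p$ by the Chevalley--Warning theorem. Then $(x,L)=\Z_p$, so $L$ splits off $U$, and the claim is clear.

(2) \emph{The subrepresentation $\mathcal N_L\subset\C[A_L]$ generated by the good $\ee_\gamma$ is the orthogonal complement of $\C[H_L^\perp/H_L]$ if $H_L$ is non-zero and isotropic. Otherwise it is all of $\C[A_L]$.} We may assume $H_L\neq0$. Then $\mathcal N_L^\perp$ is the largest subrepresentation supported on $H_L^\perp$. It is stable under the Fourier transform, so its elements are $H_L$-periodic. It is also stable under multiplication by $e^{2\pi iQ}$. So it is zero unless $Q$ vanishes on $H_L$, and in that case it is $\C[H_L^\perp/H_L]$.

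(3) Define $M_p^0=M\otimes\Z_p$ and $M_p^{j+1}=p^{-1}(M_p^j)^\circ$, continuing as long as this is a strictly larger even lattice. For a multi-index $\mathbf j=(j_p)$, let $M^{\mathbf j}\supset M$ be the lattice with the completions $M_p^{j_p}$. We call a class of $M^{\mathbf j}$ good if it is good at every $p$.

Up to scalars, the Weil representation factors through a product $\prod_pSL_2(\Z/p^{n_p})$ which acts factorwise. By (2), $\C[A_M]$ is therefore the direct sum of the representations $\mathcal N^{\mathbf j}=\bigotimes_p\mathcal N_{M_p^{j_p}}$, and $\mathcal N^{\mathbf j}$ is generated by the good classes of $M^{\mathbf j}$. Write $g=\sum g^{\mathbf j}$ accordingly. If $g\neq0$, choose $\mathbf j$ with $g^{\mathbf j}\neq0$ which is minimal in the product order.

Let $\gamma$ be a good class of $M^{\mathbf j}$, and let $\beta\in\gamma+M^{\mathbf j}$. If $i_p>j_p$ for some $p$, then $\beta$ lies outside the support of $g^{\mathbf i}$. The other $g^{\mathbf i}$ with $\mathbf i\neq\mathbf j$ vanish by minimality. So the component $g_\beta$ equals $g^{\mathbf j}_\gamma$, and the coefficient of $q^{-Q(\beta)}$ in $g^{\mathbf j}_\gamma$ is zero.

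By (1) and strong approximation \cite{Kn}, the coset $\gamma+M^{\mathbf j}$ represents every non-zero number in $Q(\gamma)+\Z$ if the rank is at least four. In rank three it does so outside finitely many square classes. In that case the weight is half-integral, and a form of weight at least $\frac52$ supported on finitely many square classes is zero \cite{Vi}. Hence $g^{\mathbf j}_\gamma=0$ for all good $\gamma$. The values of $g^{\mathbf j}$ thus span a subrepresentation of $\mathcal N^{\mathbf j}$ orthogonal to its generators. So $g^{\mathbf j}=0$, a contradiction.
\end{proof}

\begin{thebibliography}{AFGNT}
\bibitem[AFGNT]{AFGNT} I. Antoniadis, S. Ferrara, E. Gava, K.S. Narain and T.R. Taylor, \emph{Perturbative prepotential and monodromies in $N=2$ heterotic superstring}, Nucl. Phys. B447 (1995).
\bibitem[BCOV]{BCOV} M. Bershadsky, S. Cecotti, H. Ooguri and C. Vafa, \emph{Holomorphic anomalies in topological field theories}, Nucl. Phys. B405 (1993).
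\bibitem[Bo1]{Bo1} R.E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998).
\bibitem[Bo2]{Bo2} R.E. Borcherds, \emph{The Gross--Kohnen--Zagier theorem in higher dimensions}, Duke Math. J. 97 (1999).
\bibitem[Br1]{Br1} J.H. Bruinier, \emph{Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. 1780 (2002).
\bibitem[Br2]{Br2} J.H. Bruinier, \emph{On the converse theorem for Borcherds products}, J. Algebra 397 (2014).
\bibitem[BEY]{BEY} J.H. Bruinier, S. Ehlen and T. Yang, \emph{CM values of higher automorphic Green functions for orthogonal groups}, Invent. Math. 225 (2021).
\bibitem[BF]{BF} J.H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. 125 (2004).
\bibitem[dWKLL]{dWKLL} B. de Wit, V. Kaplunovsky, J. Louis and D. L\"ust, \emph{Perturbative couplings of vector multiplets in $N=2$ heterotic string vacua}, Nucl. Phys. B451 (1995).
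\bibitem[DHT]{DHT} C.F. Doran, A. Harder and A. Thompson, \emph{Mirror symmetry, Tyurin degenerations and fibrations on Calabi--Yau manifolds}, in String-Math 2015.
\bibitem[DK]{DK} C.F. Doran and M. Kerr, \emph{A note on higher Green's functions}, arXiv:2509.02382.
\bibitem[DPS]{DPS} C.F. Doran, B. Pioline and T. Schimannek, \emph{Enumerative geometry and modularity in two-modulus K3-fibered Calabi--Yau threefolds}, arXiv:2408.02994.
\bibitem[EW]{EW} Y. Enoki and T. Watari, \emph{Modular forms as classification invariants of 4D $N=2$ heterotic--IIA dual vacua}, J. High Energy Phys. (2020).
\bibitem[EFM]{EFM} D. Eriksson, G. Freixas i Montplet and C. Mourougane, \emph{On genus one mirror symmetry in higher dimensions and the BCOV conjectures}, Forum Math. Pi 10 (2022).
\bibitem[FLY]{FLY} H. Fang, Z. Lu and K.-I. Yoshikawa, \emph{Analytic torsion for Calabi--Yau threefolds}, J. Differential Geom. 80 (2008).
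\bibitem[FM]{FM} J. Funke and J. Millson, \emph{Cycles with local coefficients for orthogonal groups and vector-valued Siegel modular forms}, Amer. J. Math. 128 (2006).
\bibitem[GR]{GR} H. Grauert and R. Remmert, \emph{Plurisubharmonische Funktionen in komplexen R\"aumen}, Math. Z. 65 (1956).
\bibitem[GN]{GN} V. Gritsenko and V. Nikulin, \emph{Siegel automorphic form corrections of some Lorentzian Kac--Moody Lie algebras}, Amer. J. Math. 119 (1997).
\bibitem[HM]{HM} J.A. Harvey and G. Moore, \emph{Algebras, BPS states, and strings}, Nucl. Phys. B463 (1996).
\bibitem[HMWW]{HMWW} B. Hassfeld, J. Monnee, T. Weigand and M. Wiesner, \emph{Emergent strings in type IIB Calabi--Yau compactifications}, arXiv:2504.01066.
\bibitem[HK]{HK} S. Hosono and A. Kanazawa, \emph{BCOV cusp forms of lattice polarized K3 surfaces}, arXiv:2303.04383.
\bibitem[KV]{KV} S. Kachru and C. Vafa, \emph{Exact results for $N=2$ compactifications of heterotic strings}, Nucl. Phys. B450 (1995).
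\bibitem[Kas]{Kas} M. Kashiwara, \emph{A study of variation of mixed Hodge structure}, Publ. RIMS 22 (1986).
\bibitem[Kaw]{Kaw} T. Kawai, \emph{String duality and modular forms}, Phys. Lett. B397 (1997).
\bibitem[KN]{KN} Y. Kawamata and Y. Namikawa, \emph{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties}, Invent. Math. 118 (1994).
\bibitem[KMPS]{KMPS} A. Klemm, D. Maulik, R. Pandharipande and E. Scheidegger, \emph{Noether--Lefschetz theory and the Yau--Zaslow conjecture}, J. Amer. Math. Soc. 23 (2010).
\bibitem[Kn]{Kn} M. Kneser, \emph{Darstellungsmasse indefiniter quadratischer Formen}, Math. Z. 77 (1961).
\bibitem[Ko]{Ko} M. Kontsevich, \emph{Product formulas for modular forms on $O(2,n)$}, S\'eminaire Bourbaki 821, Ast\'erisque 245 (1997).
\bibitem[LY]{LY} B.H. Lian and S.-T. Yau, \emph{Mirror maps, modular relations and hypergeometric series II}, Nucl. Phys. B Proc. Suppl. 46 (1996).
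\bibitem[Ma]{Ma} G.A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer (1991).
\bibitem[MP]{MP} D. Maulik and R. Pandharipande, \emph{Gromov--Witten theory and Noether--Lefschetz theory}, Clay Math. Proc. 18 (2013).
\bibitem[McG]{McG} W.J. McGraw, \emph{The rationality of vector valued modular forms associated with the Weil representation}, Math. Ann. 326 (2003).
\bibitem[Me]{Me} A. Mellit, \emph{Higher Green's functions for modular forms}, arXiv:0804.3184.
\bibitem[Ni]{Ni} V.V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980).
\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).
\bibitem[Sa]{Sa} M. Saito, \emph{Mixed Hodge modules}, Publ. RIMS 26 (1990).
\bibitem[St]{St} J. Steenbrink, \emph{Limits of Hodge structures}, Invent. Math. 31 (1976).
\bibitem[Ty]{Ty} A.N. Tyurin, \emph{Fano versus Calabi--Yau}, in The Fano Conference, Torino (2004).
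\bibitem[Vi]{Vi} M.-F. Vign\'eras, \emph{Facteurs gamma et \'equations fonctionnelles}, in Lecture Notes in Math. 627 (1977).
\bibitem[Yo]{Yo} K.-I. Yoshikawa, \emph{Analytic torsion for Borcea--Voisin threefolds}, arXiv:1410.0212.
\end{thebibliography}
\end{document}
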